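# Quantum Hall Effect beyond Perturbation Theory in Three-dimensional Anisotropic Conductors with a Tilted Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hall conductivity of three-dimensional tight-binding electrons is studied for any direction of the magnetic field, without an expansion in the transverse hoppings. Let $x$ be the most conducting direction, and let $\phi$ bound the flux per plaquette of the field components perpendicular to $x$. For a sinusoidal spin density wave of amplitude $\Delta$ on an open Fermi surface away from half filling, we prove that $\sigma_{xy}$ and $\sigma_{zx}$ are quantized according to the wave vector, and that $\sigma_{yz}=0$, in every gap wider than a constant times $\Delta^2+e^{-\mu/\phi}$. The vanishing of $\sigma_{yz}$ is nevertheless not an exact property of the anisotropic lattice. For all nonzero hoppings, non-interacting electrons have gaps in which $\sigma_{yz}$ is any prescribed multiple of $2e^2/ha$ and $\sigma_{xy}=\sigma_{zx}=0$. In a quasi-one-dimensional lattice the largest width of a gap with $\sigma_{yz}\ne0$ lies between $e^{-C/\phi}$ and $e^{-\mu/\phi}$.

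## I. Introduction

The organic conductors (TMTSF)$_2$X show Hall plateaus in their field-induced spin density wave (FISDW) phases [1]. They are described by a tight-binding band with hoppings $t_a\gg t_b,t_c$. A magnetic field restores the nesting instability of the open Fermi surface [2], and the Hall conductivity is fixed by the shift of the wave vector of the density wave from $2k_F$ [3].

In three dimensions each gap of a periodic system carries three Hall integers [4]. For FISDW in a field perpendicular to the chains, two integers appear in the wave vector and give $\sigma_{xy}$ and $\sigma_{zx}$ [5,6]. Hasegawa [7] extended this to any direction of the field and found $\sigma_{yz}=0$, with or without FISDW, in perturbation theory in $t_b/t_a$ and $t_c/t_a$.

That expansion is not controlled in a weak field, since its energy denominators are of order $t_a\phi$. For $B_x=0$ one can avoid it by linearizing the dispersion and removing the transverse hoppings with a phase factor [5,6]. For $B_x\neq0$ the two transverse hoppings do not commute, and this factor is no longer available.

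Later work on non-interacting electrons supported the rule $\sigma_{yz}=0$. Koshino *et al.* [8,9] found a butterfly of gaps near the band bottom of the anisotropic lattice, on which $B_x$ has little effect. Koshino and Aoki [10] found $\sigma_{yz}\ne0$ numerically in the isotropic lattice. They contrasted this with the anisotropic butterfly, where $\sigma_{yz}$ vanishes identically. To our knowledge it has not been decided whether sufficient anisotropy forces $\sigma_{yz}=0$.

In this paper we show that it does not, and we determine how wide a gap must be for the rule to hold. In Sec. II we prove that a non-interacting gap with $\sigma_{yz}\neq0$ is exponentially narrow in $1/\phi$. In Sec. III we construct such gaps for all hoppings, with a lower bound of the same form. In Sec. IV we prove the quantization in the FISDW phase for arbitrary $B_x$ and arbitrary $t_b/t_a\phi$, and show that it can fail when the order parameter has many components. The triclinic lattice is treated in Sec. V.

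## II. Non-interacting case

We first take an orthorhombic lattice with $a,b,c$ along $x,y,z$. For each spin the Hamiltonian is

$$H_0=-\sum_{j=a,b,c}t_j(U_j+U_j^\dagger),\qquad t_j>0. \tag{2.1}$$

The unitary operator $U_j$ is a hop along the axis $j$ with its Peierls phase. These operators obey $U_aU_b=e^{2\pi i\phi_c}U_bU_a$ and its cyclic permutations. The fluxes $\phi_j$ are measured in flux quanta and need not be rational.

Let $\tau$ be the trace per site, and let $\partial_jO=i[O,r_j]$, where $r_j$ is the integer coordinate. Then $\partial_jU_k=i\delta_{jk}U_k$ and $\tau(\partial_jO)=0$. Suppose that the Fermi energy $E$ lies in a gap, and let $P$ project on the states below it. The filling per spin is $N=\tau(P)$. With

$$\Omega(\partial,\partial')=2\pi i\,\tau\big(P[\partial P,\partial'P]\big),$$

we define $l_a=\Omega(\partial_b,\partial_c)$, $l_b=\Omega(\partial_c,\partial_a)$ and $l_c=\Omega(\partial_a,\partial_b)$. The Kubo formula [4,11] gives

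$$\sigma_{yz}=\frac{2e^2}{ha}\,l_a,\qquad \sigma_{zx}=\frac{2e^2}{hb}\,l_b,\qquad \sigma_{xy}=\frac{2e^2}{hc}\,l_c, \tag{2.2}$$

where the overall sign is fixed by (c) below.

We use three known facts [4,11–13]. They hold for Hamiltonians that are series in the $U_j$ with rapidly decreasing coefficients.

- **(a)** At fixed fluxes, $N$ and $l_j$ are constant along a continuous deformation of the Hamiltonian that keeps $E$ out of the spectrum.
- **(b)** A gap stays open under small changes of the fluxes, and $N$ and $l_j$ vary continuously.
- **(c)** The $l_j$ are integers, and so is $N-\sum_jl_j\phi_j$.

We write $d(H)$ for the distance from $E$ to the spectrum of $H$. The positive constants $C$ (large) and $\mu$ (small) may change from line to line. They may depend on the hoppings and on the parameters $w,\gamma$ introduced below, but never on the field.

Put $U_a=e^{i\theta}$, so that $\theta$ is the kinetic momentum along the chains. Then

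$$H_0=\epsilon(\theta)+T,\qquad \epsilon(\theta)=-2t_a\cos\theta,\qquad \|T\|\le2t_\perp,\qquad t_\perp=t_b+t_c .$$

For any periodic function $f$,

$$f(\theta)U_b=U_bf(\theta+2\pi\phi_c),\qquad f(\theta)U_c=U_cf(\theta-2\pi\phi_b). \tag{2.3}$$

If $|\phi_b|,|\phi_c|\le\phi$, the transverse hopping $T$ therefore changes $\theta$ by at most $2\pi\phi$, whatever the value of $\phi_a$.

Fix $w,\gamma>0$ and assume $2\pi\phi\le w/6$. We call an angle *forbidden* if

$$|\epsilon(\theta)-E|\ge2t_\perp+\gamma .$$

For a set $X$ of angles, $1_X$ is the corresponding spectral projection of $\theta$.

*Decay in a forbidden region.* The following estimate is of Combes–Thomas type [14]. Let $H'=\epsilon(\theta)+T'$, where $\|T'\|\le 2t_\perp$ and $T'$ changes $\theta$ by at most $2\pi\phi$. Let $B$ consist of forbidden angles, and let $X\subset B$ be at distance at least $w/2$ from the complement $B^c$.

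Put $Z=1_B(\epsilon-E)^{-1}$. For any vector $u$ we have $1_Bu=Z(H'-E)u-ZT'u$, and iteration gives

$$1_Bu=\sum_{n\ge0}(-ZT')^nZ(H'-E)u+\sum_{n\ge1}(-ZT')^n1_{B^c}u .$$

Here $\|ZT'\|\le r=2t_\perp/(2t_\perp+\gamma)<1$. The terms of the second sum with $2\pi\phi n<w/2$ do not reach $X$. Hence

$$\|1_Xu\|\le\gamma^{-1}\|1_B(H'-E)u\|+\eta\|u\|,\qquad \eta=\frac{r^{\,w/4\pi\phi}}{1-r}\le Ce^{-\mu/\phi}. \tag{2.4}$$

*Cutting the transverse hopping.* Choose as cut points $0$, $\pi$, or both. Suppose that the set $B$ of angles within $w$ of a cut point is forbidden. Let $\chi(\theta)$ be smooth, with $0\le\chi\le1$, equal to $0$ within $w/4$ of a cut point and to $1$ beyond $w/3$.

For later use we allow an additional Hermitian term $Y$ with $1_BY=0$. We define

$$H_s=\epsilon(\theta)+(1-s)T+s\chi T\chi+Y,\qquad 0\le s\le1,$$

and call the end point $H^{\rm cut}$.

Let $X$ be the set within $w/2$ of a cut point. Then $T-\chi T\chi=(T-\chi T\chi)1_X$, so Eq. (2.4) gives

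$$\|(T-\chi T\chi)u\|\le C\big(\|(H_s-E)u\|+\eta\|u\|\big).$$

Taking the infimum over unit vectors, we obtain

$$d(H_{s'})\le C\,[\,d(H_s)+\eta\,]\qquad\text{for all }s,s'\in[0,1]. \tag{2.5}$$

Only the commutation relations were used, so this holds in any representation of the $U_j$. By (a), the cut does not change $N$ or $l_j$ if the distance from $E$ to the original spectrum exceeds $C\eta$.

*The Hall integers after the cut.* Let $\Theta(\theta)$ be a smooth real periodic function with $\Theta'=1$ except within $w/8$ of the cut points. No hop in $\chi T\chi$ crosses these exceptional arcs, so Eq. (2.3) gives

$$[\Theta,\chi U_b\chi]=2\pi\phi_c\,\chi U_b\chi,\qquad [\Theta,\chi U_c\chi]=-2\pi\phi_b\,\chi U_c\chi. \tag{2.6}$$

Suppose also that $[\Theta,Y]=\partial_bY=\partial_cY=0$, and put $\mathcal D=\phi_c\partial_b-\phi_b\partial_c$. Then $2\pi\mathcal DH^{\rm cut}=i[\Theta,H^{\rm cut}]$. The same relation holds for the resolvent, and hence for the Fermi projection $P$ of $H^{\rm cut}$.

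Since $\partial P=P(\partial P)(1-P)+(1-P)(\partial P)P$, the cyclicity of the trace gives

$$\tau\big(P\,[[\Theta,P],\partial P]\big)=-\tau(\Theta\,\partial P)=\tau(P\,\partial\Theta).$$

Thus $\Omega(\mathcal D,\partial)=-\tau(P\,\partial\Theta)$. Taking $\partial=\partial_b,\partial_c,\partial_a$ in turn, we find

$$\phi_bl_a=\phi_cl_a=0,\qquad \phi_bl_b+\phi_cl_c=\tau(P\Theta'). \tag{2.7}$$

Within $w/4$ of a cut point, $H^{\rm cut}$ acts as $\epsilon(\theta)$. There $P$ equals $1$ if $\epsilon<E$ and $0$ if $\epsilon>E$.

Now take $Y=0$ and a single cut point. If $d(H_0)>C\eta$, Eq. (2.7) gives $l_a=0$. The case $\phi_b=\phi_c=0$ follows from (b). If $\epsilon>E$ at the cut point, then $\tau(P\Theta')=N$, and

$$l_a=0,\qquad N=l_b\phi_b+l_c\phi_c . \tag{2.8}$$

When $t_a>t_\perp$ a cut point exists for every $E$. Choose $w$ with $t_a\cos w>t_\perp$, put $\gamma=2(t_a\cos w-t_\perp)$, and cut at $\pi$ if $E\le0$ and at $0$ if $E>0$. Placing $E$ at the center of the gap, we obtain the following.

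**Result 1.** *Let $t_a>t_b+t_c$. There are $C,\mu>0$ such that, for $|\phi_b|,|\phi_c|\le\phi<\mu$ and any $\phi_a$, every gap of $H_0$ wider than $Ce^{-\mu/\phi}$ has $\sigma_{yz}=0$.*

## III. Gaps with nonzero $\sigma_{yz}$

In this section the three hoppings are arbitrary positive numbers. We fix an integer $\ell\ge1$, on which constants may depend, and take

$$\phi_b=1/q^2,\qquad \phi_c=1/q$$

with a large integer $q$. The flux $\phi_a$ is chosen below.

In a gauge independent of $x$, the momentum $k$ along the chains is conserved. The Hamiltonian decomposes into planar operators $H(k)$ on the sites $\mathbf r=(y,z)\in\mathbb Z^2$. Each has hoppings $t_b,t_c$, flux $\phi_a$, and the potential

$$v_k(\mathbf r)=-2t_a\cos\big[k-2\pi(qy-z)/q^2\big]. \tag{3.1}$$

This representation was used in Ref. [9] to study the motion in a single trough of the potential. Here the tunneling between troughs is essential.

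We shall show that this tunneling produces Landau levels with spacing at least $e^{-Cq}$, while the dispersion in $k$ is at most $Ce^{-\mu q^2}$. Landau gaps for a fixed periodic potential in a weak field are well known [15]. We need a version whose dependence on $q$ is controlled.

*The planar problem at $\phi_a=0$.* The potential has the period lattice $\Lambda$ generated by $(q,0)$ and $(1,q)$, with $q^2$ sites per cell. We denote the cell average by $\langle\cdot\rangle$.

For $k=0$ and $\phi_a=0$, the Perron–Frobenius theorem gives a positive periodic ground state $\psi$. We normalize it by $\langle\psi^2\rangle=1$ and call its energy $E_0$. A trial function on a square of side $\sqrt q$ around the origin shows that

$$E_0=-2(t_a+t_b+t_c)+O(1/q). \tag{3.2}$$

All hopping terms in the equation for $\psi$ have the same sign, so the ratio of $\psi$ on neighboring sites is at most $C$. Every site is within $q$ steps of $\Lambda$. Consequently $\psi^2$ and the bond weights

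$$g_j(\mathbf r)=t_j\,\psi(\mathbf r)\,\psi(\mathbf r+\mathbf e_j),\qquad j=b,c,$$

lie between $1/\kappa$ and $\kappa$, where $\kappa=e^{Cq}\ge q^2$.

We write $O^*(x)$ for a quantity bounded by $C\kappa^{n_0}x$ with an absolute exponent $n_0$. We put $L=\kappa^\nu$, where $\nu$ is a fixed number large compared with these exponents. Then $O^*(L^{-1/2})\to0$ as $q\to\infty$.

For any $\phi_a$, the equation for $\psi$ gives the identity

$$\big(\psi f,\,[H(0)-E_0]\,\psi f\big)=\sum_{\mathbf r}\sum_{j=b,c}g_j\,|U_jf-f|^2 . \tag{3.3}$$

As in periodic homogenization [16], we define a real symmetric matrix $A$ by

$$\boldsymbol\xi\cdot A\boldsymbol\xi=\min_\zeta\Big\langle\sum_jg_j\big[\xi_j+\zeta(\mathbf r+\mathbf e_j)-\zeta(\mathbf r)\big]^2\Big\rangle, \tag{3.4}$$

where $\zeta$ is real and periodic. The differences of $\zeta$ have zero average, so $\kappa^{-1}\le A\le\kappa$. The minimizer with $\zeta(0)=0$ has the form $\sum_j\xi_j\zeta_j$. Bounding each term of the average by the whole sum gives $\zeta_j=O^*(1)$.

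Let $\varepsilon_1(\mathbf p)\le\varepsilon_2(\mathbf p)\le\cdots$ be the Bloch bands at $\phi_a=0$, measured from $E_0$. By Eq. (3.3) and the min–max principle, they are at least $\kappa^{-2}$ times those of the free lattice Laplacian. The reciprocal lattice of $\Lambda$ is contained in $(2\pi/q^2)\mathbb Z^2$. Hence, in the first Brillouin zone,

$$\varepsilon_1(\mathbf p)\ge\frac{4|\mathbf p|^2}{\pi^2\kappa^2},\qquad \varepsilon_2(\mathbf p)\ge\frac{4}{\kappa^2q^4}. \tag{3.5}$$

The Bloch Hamiltonian is analytic in $\mathbf p$, with derivatives bounded independently of $q$. By Eq. (3.5), the perturbation series for $\varepsilon_1$ has an inverse radius of convergence that is $O^*(1)$. Its second-order term is found by inserting $f=e^{i\mathbf p\cdot\mathbf r}(1+i\zeta)$ in Eq. (3.3) and minimizing. Cauchy's estimate for the remainder gives

$$\varepsilon_1(\mathbf p)=\mathbf p\cdot A\mathbf p+O^*(|\mathbf p|^3)\qquad(|\mathbf p|\le L^{-1/2}). \tag{3.6}$$

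*Choice of $\phi_a$.* Let $\Gamma\subset\Lambda$ be generated by the points of $\Lambda$ nearest to $LA^{1/2}\mathbf e_b$ and $LA^{1/2}\mathbf e_c$. Then

$$\Gamma=LA^{1/2}M\,\mathbb Z^2,\qquad M=1+O^*(1/L).$$

Its cell contains $|\Gamma|=L^2\sqrt{\det A}\,\det M$ sites. We set

$$\phi_a=\pm1/|\Gamma|,\qquad \omega=2\pi/L^2 . \tag{3.7}$$

One flux quantum passes through this cell. The magnetic translations by $\Gamma$ therefore commute with each other and with $H(k)$. Fixing their eigenvalues reduces $H(0)-E_0$ to a matrix on the torus $\mathbb Z^2/\Gamma$ with twisted boundary conditions. Let $\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues. All estimates below are uniform in the twist.

*Upper bounds on the levels.* Let $\nabla_j$ be the continuum covariant derivatives for the same field, so that $U_j=e^{\nabla_j}$ on lattice points. On $\mathbb R^2/\Gamma$ with the same twist, the operator $-\sum A_{jk}\nabla_j\nabla_k$ has the Landau levels $(2i-1)\omega/\det M$, $i=1,2,\dots$. They are simple, because there is one flux quantum.

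Let $G$ be a normalized combination of the first $n$ eigenfunctions, with $n$ fixed. The change of variables by $LA^{1/2}$ maps the problem to an almost square torus of unit size. Elliptic estimates there give

$$\sup|\nabla^mG|=O^*(L^{-1-m}),\qquad m=0,1,2,$$

with constants depending on $n$.

On the lattice we take $f=G+\sum_k\zeta_k\nabla_kG$, which satisfies the twisted boundary conditions. Taylor's formula gives

$$U_jf-f=\sum_k\big[\delta_{jk}+\zeta_k(\mathbf r+\mathbf e_j)-\zeta_k(\mathbf r)\big]\nabla_kG+O^*(L^{-3}).$$

We insert this in Eq. (3.3) and sum over the $O^*(L^2)$ sites of the torus. The products $\overline{\nabla_jG}\,\nabla_kG$ vary by $O^*(L^{-5})$ across a cell of $\Lambda$. Up to an error $O^*(L^{-3})$, we may therefore replace the periodic coefficients by their averages and the sum by an integral. By Eq. (3.4),

$$\sum g_j|U_jf-f|^2=\int\overline{\nabla G}\cdot A\nabla G+O^*(L^{-3}).$$

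In the same way, $\sum\psi^2|f|^2=1+O^*(L^{-1})$. The min–max principle now gives, for every fixed $i$,

$$\lambda_i\le[\,2i-1+o(1)\,]\,\omega\qquad(q\to\infty). \tag{3.8}$$

*Lower bounds on the levels.* Expand the trace of $\exp[-u(H(0)-E_0)/\omega]$ on the torus in closed paths, with $u>0$ fixed. Without the Peierls phases and the twist, every term is positive. The trace is therefore bounded by its value at $\phi_a=0$ with periodic boundary conditions. This is the diamagnetic inequality [17].

The allowed momenta at $\phi_a=0$ are labeled by $\mathbf n\in\mathbb Z^2$ and satisfy $\mathbf p\cdot A\mathbf p=2\pi\omega|\mathbf n|^2[1+o(1)]$. For the lowest band with $|\mathbf p|\le L^{-1/2}$ we use Eq. (3.6). By Eq. (3.5), all other eigenvalues exceed $\kappa^{-n_0}L^{-1}$. There are at most $|\Gamma|$ of them, so their contribution tends to zero. Thus

$$\sum_ie^{-u\lambda_i/\omega}\le\mathcal Z(u)+o(1),\qquad \mathcal Z(u)=\sum_{\mathbf n\in\mathbb Z^2}e^{-2\pi u|\mathbf n|^2}. \tag{3.9}$$

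By Poisson summation, $\mathcal Z(u)=(2u)^{-1}[1+O(e^{-\pi/2u})]$ for small $u$. Exact Landau levels would give

$$\sum_ie^{-u(2i-1)}=\frac1{2\sinh u}=\frac1{2u}-\frac u{12}+O(u^3).$$

The difference between these two expressions is too small to allow any level to lie far below its bound (3.8).

To see this, fix $J$. Keep the first $n\geq J$ terms in Eq. (3.9), and use Eq. (3.8) for those with $i\ne J$. Letting $q\to\infty$ and then $n\to\infty$, we get

$$\limsup_{q\to\infty}e^{-u\lambda_J/\omega}\le e^{-u(2J-1)}+\mathcal Z(u)-\frac1{2\sinh u}=1-u\Big(2J-1-\frac1{12}\Big)+O(u^2).$$

Choosing $u$ small, we obtain $\lambda_J\ge(2J-5/4)\,\omega$ for large $q$.

We use this with $J=\ell+1$, and Eq. (3.8) with $i=\ell$. The energy

$$E=E_0+2\ell\omega$$

then satisfies $d(H(0))\ge\omega/2$, and exactly $\ell$ magnetic bands lie below it.

*Independence of $k$.* We apply Sec. II with the axes permuted cyclically, so that $U_c=e^{i\theta}$. The remaining hoppings change this angle by at most $2\pi/q^2$, since $|\phi_a|\le\phi_b=q^{-2}$.

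By Eq. (3.2), for $|\theta-\pi|\le\pi/2$ and large $q$,

$$-2t_c\cos\theta-E\ge2(t_a+t_b)+t_c .$$

We can therefore cut at $\pi$, with $w=\pi/2$, $\gamma=t_c$ and $\eta\le Ce^{-\mu q^2}$. Since $\omega\ge e^{-Cq}$, we have $\eta/\omega\to0$.

By Eq. (2.6), conjugation with $e^{is\Theta}$ multiplies the $U_a$ term of $H^{\rm cut}(k)$ by $e^{2\pi is\phi_b}$, and the $U_b$ term by $e^{-2\pi is\phi_a}$. The first factor shifts $k$ by an arbitrary amount. The second is removed by a gauge transformation linear in $y$, which commutes with $U_a$ and $U_c$. Hence all the operators $H^{\rm cut}(k)$ are unitarily equivalent.

We use Eq. (2.5) first to pass from $H(0)$ to $H^{\rm cut}(0)$, and then from $H^{\rm cut}(k)$ to $H(k)$. This gives $d(H(k))\ge\omega/C$ for every $k$. The three-dimensional spectrum thus has a gap of width $\delta\ge\omega/C$ at $E$.

No band crosses $E$ as $k$ varies, so $N=\ell|\phi_a|$. Equation (2.8), with the axes permuted, gives

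$$l_c=0,\qquad \ell|\phi_a|=l_a\phi_a+l_b/q^2 . \tag{3.10}$$

*The remaining integers.* We bound $l_a$ with the optical sum rule, as in Ref. [18]. Put $X_j=(1-P)(\partial_jP)P$. Differentiating $[H_0,P]=0$ gives $[H_0,X_j]=-(1-P)(\partial_jH_0)P$. Therefore

$$\delta\,\tau(X_j^\dagger X_j)\le\tau\big(X_j^\dagger[H_0,X_j]\big)=-\tfrac12\tau(\partial_jP\,\partial_jH_0)=\tfrac12\tau(P\,\partial_j^2H_0)\le t_jN .$$

Since $l_a=2\pi i\,\tau(X_b^\dagger X_c-X_c^\dagger X_b)$, the Schwarz inequality gives

$$|l_a|\le4\pi\sqrt{t_bt_c}\,N/\delta=O^*(1).$$

Equation (3.10) now shows that $l_b=O^*(L^{-2})$. As $l_b$ is an integer, it vanishes for large $q$. Then $l_a=\ell\,{\rm sgn}\,\phi_a$.

**Result 2.** *Let $t_a,t_b,t_c$ be any positive numbers and $l$ any nonzero integer. For every sufficiently large integer $q$ there is a flux $\phi_a$ such that $H_0$, at $(\phi_a,\phi_b,\phi_c)=(\phi_a,q^{-2},q^{-1})$, has a gap of width at least $e^{-Cq}$ in which*

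$$\sigma_{yz}=\frac{2e^2}{ha}\,l,\qquad \sigma_{xy}=\sigma_{zx}=0. \tag{3.11}$$

By (b) and (c), these values persist on an open set of magnetic fields.

Let $\delta_*(\phi)$ be the supremum of the widths of gaps with $\sigma_{yz}\ne0$, over all fields with $|\phi_b|,|\phi_c|\le\phi$. For $t_a>t_b+t_c$ and small $\phi$, Results 1 and 2 give

$$e^{-C/\phi}\le\delta_*(\phi)\le e^{-\mu/\phi}. \tag{3.12}$$

The threshold in Result 1 is thus optimal, apart from the constant in the exponent.

## IV. Quantum Hall effect in the presence of FISDW

We now add a linearly polarized spin density wave in the mean field approximation, neglecting the Zeeman energy as in Ref. [7]. For one spin direction along the polarization,

$$H=H_0+\Delta(S+S^\dagger),\qquad S=e^{i(\mathbf K\cdot\mathbf r+\vartheta)},\qquad \Delta>0. \tag{4.1}$$

The other spin direction corresponds to $\vartheta\to\vartheta+\pi$. We take the union of the spectra over $\vartheta$, and include the average over $\vartheta$ in $\tau$. For an incommensurate wave the spectrum does not depend on $\vartheta$.

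With $K=K_xa\in(0,2\pi)$,

$$f(\theta)S=Sf(\theta+K),\qquad \partial_jS=0 .$$

The operators $U_a,U_b,U_c,S$ generate a four-dimensional noncommutative torus. Facts (a) and (b) remain valid, with the components of $\mathbf K$ treated as further fluxes. Fact (c) is replaced by Elliott's theorem [12,13], according to which there are integers $n_a,n_b,n_c,n$ with

$$(l_a,l_b,l_c)=(n_a,n_b,n_c)+\frac n{2\pi}(K_xa,K_yb,K_zc). \tag{4.2}$$

The Hall conductivity is therefore not automatically quantized.

We assume the following.

- **(i)** $|E|<2t_a$, and $|\epsilon(\theta)-E|>2t_\perp+\gamma$ whenever $\theta$ is at distance at least $w$ from both $K/2$ and $-K/2$.
- **(ii)** The distance from $K$ to $\pi\mathbb Z$ exceeds $8w$.

The first condition says that the Fermi surface consists of two open sheets near $\pm K/2$. The second excludes a nearly empty, half-filled or full band. For example, both hold for $K=\pi/2$, $E=-\sqrt2\,t_a$, $w=0.19$, $t_\perp\le0.11\,t_a$ and small $\gamma$. No condition is placed on $K_y$, $K_z$ or $\phi_a$.

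*Removing the nonresonant coupling.* Let $F$ be the set of angles within $2w$ of $\pm K/2$, and let $X$ be its complement. Let $\rho(\theta)$ be smooth, with $0\le\rho\le1$, equal to $1$ within $2w$ of $-K/2$ and to $0$ beyond $3w$. We split the density wave into

$$Y=\Delta(S\rho+\rho S^\dagger),\qquad R=\Delta[S(1-\rho)+(1-\rho)S^\dagger].$$

The operator $R$ maps $F$ into the arcs within $2w$ of $\pm3K/2$. By (ii) these arcs lie in $X$, so

$$R=1_XR1_F+R1_X . \tag{4.3}$$

Put $\tilde H_s=H-sR$ for $0\le s\le1$. It differs from $H_0$ by at most $2\Delta$ in norm. By (i) and Eq. (2.4),

$$\|1_Xu\|\le\gamma^{-1}\|(\tilde H_s-E)u\|+\beta\|u\|,\qquad \beta=2\Delta/\gamma+\eta . \tag{4.4}$$

Let $\mathcal G=(H-E)^{-1}$ and $d=d(H)$. Equation (4.4) at $s=0$ gives

$$\|\mathcal G1_X\|=\|1_X\mathcal G\|\le1/\gamma+\beta/d .$$

For a unit vector $u$, put $e=\|(\tilde H_s-E)u\|$ and write $u=\mathcal G(\tilde H_s-E)u+s\mathcal GRu$. Equations (4.3) and (4.4) give

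$$1\le\frac ed+2\Delta\Big(\frac1\gamma+\frac\beta d\Big)+\frac{2\Delta}d\Big(\frac e\gamma+\beta\Big).$$

If $\Delta\le\gamma/8$ and $d\ge16\Delta\beta$, this implies $e\ge2d/5$. The gap then stays open for all $s$. By (a), we may replace $H$ by $H_0+Y$.

*Cutting at both band edges.* The range of $Y$ lies within $3w$ of $\pm K/2$. By (i) and (ii), the arcs within $w$ of $0$ and $\pi$ are forbidden and do not meet this range. If $d>C\eta$, Eq. (2.5) allows us to cut at both points.

We choose

$$\Theta(\theta)=\begin{cases}\theta+K/2,& -\pi+w/8\le\theta\le-w/8,\\[2pt] \theta-K/2,& w/8\le\theta\le\pi-w/8,\end{cases}$$

and interpolate smoothly on the two remaining arcs. Then $\Theta(\theta+K)=\Theta(\theta)$ on the support of $\rho$, so $[\Theta,Y]=0$. Also $\partial_bY=\partial_cY=0$. Hence Eq. (2.7) applies.

The function $\Theta'-1$ is supported on two arcs. Near $\pi$ we have $P=0$. Near $0$ we have $P=1$, and there $\int(\Theta'-1)\,d\theta=-K$. Since $\tau(f(\theta))=\int f\,d\theta/2\pi$, we obtain

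$$l_a=0,\qquad \phi_bl_b+\phi_cl_c=N-K/2\pi .$$

The case $\phi_b=\phi_c=0$ again follows from (b).

It remains to show that $l_b$ and $l_c$ are integers. Our assumptions are stable under a small change of $K$. When $K/2\pi$ is irrational, $l_a=0$ forces $n=0$ in Eq. (4.2), so $l_b$ and $l_c$ are integers. By continuity they are integers for rational $K/2\pi$ as well.

We define $k_F$ from the filling by $2k_Fa=2\pi N$.

**Result 3.** *Assume (i), (ii) and $\Delta\le\gamma/8$. There are $C,\mu>0$, depending only on the hoppings, $w$ and $\gamma$, with the following property. If $|\phi_b|,|\phi_c|\le\phi<\mu$ and*

$$d(H)>32\Delta^2/\gamma+Ce^{-\mu/\phi}, \tag{4.5}$$

*then, for any $\phi_a$,*

$$\sigma_{yz}=0,\qquad \sigma_{zx}=\frac{2e^2}{hb}\,l_b,\qquad \sigma_{xy}=\frac{2e^2}{hc}\,l_c ,$$

*where $l_b$ and $l_c$ are integers that satisfy exactly*

$$K_x=2k_F-\frac{2\pi}a\,(l_b\phi_b+l_c\phi_c). \tag{4.6}$$

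Up to an overall sign, $l_b$ and $l_c$ are the integers $n_y$ and $n_z$ of Ref. [7]. There the form (4.6) of the wave vector is the starting point. Here it follows from the existence of the gap. If $\phi_b/\phi_c$ is irrational, it determines both integers.

Condition (4.5) is natural for FISDW, whose gap is of first order in $\Delta$ in weak-coupling theory [6,7]. The proof uses only the norm and the finite range of $T$, so further-neighbor transverse hoppings can be included. By (a), one can also add further Fourier components to the order parameter, provided that their total norm is less than $d(H)$.

*Order parameters with many components.* Reference [7] also allows arbitrary superpositions of waves with $K_xa-2k_Fa\in2\pi(\phi_b\mathbb Z+\phi_c\mathbb Z)$. In this class $\sigma_{yz}$ can be nonzero even in a wide gap.

Take $\Delta\ge8t_\perp$ and a large even integer $W$. With $x$ the site index along the chains, consider the soliton lattice

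$$V(x)=\Delta(-1)^x\,{\rm sgn}\sin(\pi x/W), \tag{4.7}$$

which vanishes on the walls $x\in W\mathbb Z$. We first set $\phi_a=1/3$ and $\phi_b=\phi_c=0$. The Hamiltonian is then the sum of the commuting operators $h=\epsilon(\theta)+V$ and $T$.

The lowest gap of $T$ is open, with filling $1/3$ and Chern number $1$ [19]. We call its width $g$, place $E$ at its center, and let $p$ be the Fermi projection of $T$.

Between the walls $V(x)+V(x+1)=0$. For a function $u$ that vanishes on the walls, the cross term in $\|hu\|^2$ therefore drops out, and $\|hu\|\ge\Delta\|u\|$. By the min–max principle, $h$ has at most one state per wall in $(-\Delta,\Delta)$.

An isolated wall at $x=0$ has a zero mode of the type familiar from Ref. [20]. Indeed, the two-site transfer matrix at zero energy has trace $-2-\Delta^2/t_a^2$, so there is a decaying solution for $x>0$. The rule $u(-x)=(-1)^xu(x)$ extends it to the whole line.

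Truncating these modes shows that $h$ has a band of weight $1/W$ within $Ce^{-\mu W}$ of zero, where the constants now depend on $\Delta$. The rest of its spectrum lies outside $(-\Delta,\Delta)$. The spectrum is symmetric, because $u(x)\to(-1)^xu(-x)$ reverses the sign of $h$.

For large $W$ the full Hamiltonian thus has a gap wider than $g/2$ at $E$. Its Fermi projection is

$$P=P_-\otimes1+P_0\otimes p,$$

where $P_0$ projects on the soliton band and $P_-$ on the states below it. This gives $l_a=\tau(P_0)=1/W$. It also gives $l_b=l_c=0$, because $\tau(\partial p)=\tau(p\,\partial p)=0$. The filling is

$$N=\frac12\Big(1-\frac1W\Big)+\frac1{3W}=\frac12-\frac1{6W}.$$

We now tilt the field to $\phi_c=1/(3Wm)$ with a large integer $m$. By (b) and (c), applied to a cell of $2W$ sites, the gap persists and $N$ and $l_j$ are unchanged. The wave numbers of $V$ are $\pi+(2j+1)\pi/W$ with integer $j$. They differ from $2k_Fa$ by $2\pi(3j+2)m\,\phi_c$, so $V$ belongs to the class of Ref. [7].

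**Result 4.** *For any $t_b,t_c>0$ there are order parameters with many components, of the form considered in Ref. [7], for which a gap wider than $g/2$ has $\sigma_{yz}=2e^2/(hWa)\neq0$. The transverse flux can be taken arbitrarily small.*

## V. Triclinic lattice

Let $\mathbf a,\mathbf b,\mathbf c$ be a right-handed basis with cell volume $v$ and reciprocal vectors $\mathbf G_a,\mathbf G_b,\mathbf G_c$. The commutation relations of the $U_j$ keep their form if $\phi_a$ is the flux $\mathbf B\cdot(\mathbf b\times\mathbf c)$ in flux quanta, and cyclically. All our statements about $N$ and $l_j$ therefore remain true, with $K=\mathbf K\cdot\mathbf a$.

Only the conversion to Cartesian components changes. It reads [4]

$$\sigma_{\alpha\beta}=\frac{2e^2}{2\pi h}\,\varepsilon_{\alpha\beta\lambda}\,(l_a\mathbf G_a+l_b\mathbf G_b+l_c\mathbf G_c)_\lambda . \tag{5.1}$$

For $\mathbf a\parallel\mathbf x$, the vectors $\mathbf G_b$ and $\mathbf G_c$ have no $x$ component, so $\sigma_{yz}=2e^2l_a/ha$ as before. The conclusions of Results 1–4 about $\sigma_{yz}$ are unchanged. Under the assumptions of Result 3,

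$$\sigma_{xy}=\frac{2e^2}h\,\frac av\,(l_cb_y-l_bc_y),\qquad \sigma_{zx}=\frac{2e^2}h\,\frac av\,(l_bc_z-l_cb_z). \tag{5.2}$$

These are the expressions of Ref. [7], now obtained without perturbation theory.

## VI. Conclusion

For a sinusoidal FISDW under the conditions of Result 3, the quantization of $\sigma_{xy}$ and $\sigma_{zx}$, their relation to the wave vector, and the vanishing of $\sigma_{yz}$ are exact for any direction of the field.

No amount of anisotropy, however, makes $\sigma_{yz}$ vanish in all gaps. The nearest-neighbor model realizes every integer value of $l_a$. In the quasi-one-dimensional lattice the largest width of such a gap is exponentially small in $1/\phi$, with the two-sided bound (3.12). A soliton lattice gives $\sigma_{yz}\ne0$ in a gap whose width is set by the transverse hoppings.

The gaps of Sec. III occur at very low density and are too narrow to be observed in the organic conductors. Whether the non-interacting model has similar gaps when its Fermi surface is open remains undecided. In Sec. IV the order parameter is prescribed, and in Result 3 the gap is a hypothesis. We have not determined which order parameter minimizes the free energy.
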